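\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gha}{\mathfrak h^\ast}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Kr}{\mathbb K_{\mathrm{rat}}}
\newcommand{\A}{\mathcal A}
\newcommand{\Cat}{\mathcal C}
\newcommand{\E}{\mathcal E}
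\newcommand{\F}{\mathcal F}
\newcommand{\Fb}{\overline{\mathcal F}}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\ot}{\otimes}
\newcommand{\lx}{\langle}
\newcommand{\rx}{\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title[Self-duality in arbitrary rank]
{Self-duality for dynamical quantum groups\\ of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the radical of the cobraiding on the exchange dynamical quantum
group of any connected reductive group $G$, for $q=1$, for $q$ not a root of
unity and at roots of unity. The quotient by the radical has a symmetric
non-degenerate pairing with itself; this extends Rosengren's theorem for
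$\mathrm{SL}(2)$. We also compute the whole dual of the quotient. The two are
isomorphic precisely when $G$ has rank one. In any rank, if $q$ is $1$ or not a
root of unity, the pairing identifies the quotient with the rational part of
its dual. The computation rests on the fact that inverting the principal minors
turns the dynamical quantum group into $U_q(\g)$ extended by difference
operators.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of the quantum dynamical Yang--Baxter equation give rise to dynamical
quantum groups, an idea which goes back to Felder \cite{f}. Etingof and
Varchenko \cite{ev1} axiomatized these objects as $\gh$-Hopf algebroids. In
\cite{ev2} they attached one of them, the exchange dynamical quantum group
$\F=\F_q(G)$, to each simple group $G$; see \cite{ks} for a Tannakian
construction. By definition, $\F$ is a deformed algebra of functions on $G$. Its
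representations nevertheless resemble those of an enveloping algebra. It is
proved in \cite{ev2} that the finite-dimensional $U_q(\g)$-modules form a full
subcategory of the rational finite-dimensional representations of $\F$, and it
is announced there that the two categories coincide. Hence the expectation,
spelled out in the introduction to \cite{en}, that $\F$ should be self-dual, and
isomorphic to the twisted enveloping algebroid of Xu \cite{x}.

Self-duality has been established in two situations. Etingof and Nikshych
\cite{en} proved it for finite-dimensional weak Hopf algebras which replace $\F$
at roots of unity. Rosengren \cite{r} defined the dual of an $\gh$-Hopf
algebroid, and showed that for $G=\mathrm{SL}(2)$ the $R$-matrix gives a pairing
of $\F$ with itself whose radical is generated by certain functions of the
dynamical variables. His proof uses the explicit matrix elements found in
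\cite{kr}. Such pairings have since been studied for $\mathrm{GL}(n)$ \cite{kn2}
and for elliptic $R$-matrices \cite{ha,kn1}. However, we know of no computation
of the radical in higher rank, and of no description of the whole dual even for
$\mathrm{SL}(2)$.

Here we solve both problems for every connected reductive group $G$. The
parameter $q$ may be $1$, any number which is not a root of unity, or any root
of unity at which the quantum group is defined. (In the last case we start from
the small quantum group, as in \cite{en}, but keep the dynamical variables
continuous. We do not consider spectral parameters.) In all cases the radical is
the ideal $I$ generated by the functions $f(\la,\mu)$ that vanish whenever
$\la-\mu$ is a weight of $G$. Thus $\F/I$ embeds into its dual. One would like
the embedding to be an isomorphism, and we show that this is true in rank one
and false in every higher rank. The only obstruction is that a compatible system
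of linear difference equations in several variables need not have a meromorphic
fundamental solution. For $q$ equal to $1$ or not a root of unity, the
obstruction vanishes on systems with rational coefficients. As a result, $\F/I$
is exactly the rational part of its dual, and we obtain a form of the statement
announced in \cite{ev2}.

Behind the computation of the dual is a structure theorem: after the principal
minors are inverted, $\F$ becomes $U_q(\g)$ extended by difference operators.
This is the sense in which $\F$ agrees with an algebra of the kind considered by
Xu. The theorem is a Gauss decomposition, and has relatives in Konno's work on
the elliptic quantum group of $\mathrm{gl}(N)$ \cite{ko} and, without dynamical
variables, in the work of Joseph and Letzter \cite{jl}. It yields a
classification of the representations of $\F$ whose weights are bounded above.
For $\mathrm{sl}(N)$, a highest weight theory of dynamical representations was
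developed by Tarasov and Varchenko \cite{tv}.

The plan of the paper is as follows. \S 2 fixes notation. In \S 3 we construct a
symmetric pairing on $\F$ and find its radical (Theorem \ref{rad}); the proof
uses Verma modules in place of explicit formulas. \S 4 contains the structure
theorem (Theorem \ref{loc}) and the classification of representations
(Theorem \ref{rep}). There we also take up a question from \cite[\S 4.2]{r}, and
show that the embedding of $U_q(\mathrm{sl}(2))$ into $\F$ found there has no
direct analogue in higher rank unless the minors are inverted. In \S 5 we
compute the dual (Theorem \ref{dual} and Corollary \ref{rank}) and its rational
part (Theorem \ref{rat}).

\section{Preliminaries}

\subsection{$\gh$-bialgebroids and their duals}\label{ssd}

We use the definitions of \cite[\S\S 2--3]{r} and recall only what enters our
computations. Let $\K$ be the field of meromorphic functions on $\gha$ and put
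$T_\be f(\la)=f(\la+\be)$. The algebra of difference operators is
$D=\bigoplus_\be\K T_\be$, with $\K T_{-\be}$ in bidegree $(\be,\be)$. The ring
$\K_2=\K\ot_\C\K$ is an integral domain, whose elements we write as
$f(\la,\mu)$. In an $\gh$-algebra $A$, the left and right moment maps are
written $f(\la)$ and $f(\mu)$, so that
\begin{equation}\label{com}
a\,f(\la,\mu)=f(\la-\al,\mu-\be)\,a,\qquad a\in A_{\al\be},\ f\in\K_2.
\end{equation}

An \emph{$\gh$-representation} of $A$ is an $A$-module
$X=\bigoplus_{\om\in\gha}X_\om$ such that
$A_{\al\be}X_\om\subseteq X_{\om+\be-\al}$ and $f(\la)$ acts on $X_\om$ as
$f(\mu-\om)$. It is a vector space over $\K$ through the right moment map, and
its dimension is taken in this sense. We denote the variable of these scalars by
$z$. Thus $f\in\K_2$ acts on $X_\om$ as the scalar $f(z-\om,z)$.

For an $\gh$-bialgebroid $A$, let $A'_{\ga\de}$ consist of the linear maps
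$\phi:A\to D$ with
$$\phi(f(\la)a)=f\circ\phi(a),\qquad \phi(af(\mu))=\phi(a)\circ f,\qquad
\phi(A_{\al\be})\subseteq D_{\al+\de,\be+\ga}.$$
The \emph{dual} $A^\ast$ is the $\gh$-bialgebroid spanned by those
$\phi\in A'_{\ga\de}$ which admit a finite expansion
\begin{equation}\label{fin}
\phi(ab)=\sum_k\phi_k'(a)\,T_{\epsilon_k}\,\phi_k''(b),\qquad
\phi_k'\in A'_{\ga\epsilon_k},\quad \phi''_k\in A'_{\epsilon_k\de}.
\end{equation}
A \emph{pairing} is a bilinear map $A\times B\to D$ satisfying the three
conditions on $\phi$ in each argument, as well as $\lx a,1\rx=\ep(a)$,
$\lx 1,b\rx=\ep(b)$ and
\begin{equation}\label{pr}
\lx ab,c\rx=\sum\lx a,c'\rx\,T_\epsilon\,\lx b,c''\rx,\qquad
\lx a,bc\rx=\sum\lx a',b\rx\,T_\epsilon\,\lx a'',c\rx.
\end{equation}
Here $\De(c)=\sum c'\ot c''$ and $\epsilon$ is the left degree of $c''$, and
similarly for $a$. A pairing induces a homomorphism $B\to A^\ast$. The
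$\gh$-bialgebroid $A^\cop$ is the algebra $A$ with the two moment maps, the two
gradings and the two legs of the coproduct interchanged. A \emph{cobraiding} is
a pairing $\{\cdot,\cdot\}$ on $A^\cop\times A$ such that
\begin{equation}\label{cb}
\sum(\{a',b'\}1)(\la)\,a''b''=\sum(\{a'',b''\}1)(\mu)\,b'a'.
\end{equation}

\subsection{Quantum groups}\label{ssq}

Let $G$ be a connected complex reductive group with Lie algebra $\g$ and Cartan
subalgebra $\gh\neq0$. The rank of $G$ is $\dim\gh$. Let $P\subset\gha$ be the
character lattice of the maximal torus, $\al_i$ the simple roots, and $Q$ and
$Q_+$ the group and monoid they generate. Fix a Weyl group invariant form on
$\gha$, rational and positive definite on $P$, with $(\al_i,\al_i)\in2\Z$. Fix
$\hbar\in\C$ and write $q^x=e^{\hbar x}$, $q_i=q^{(\al_i,\al_i)/2}$. We assume
throughout that one of the following holds:
\begin{enumerate}[(a)]
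\item $\hbar=0$;
\item $q$ is not a root of unity;
\item $\hbar\neq 0$, $q$ is a root of unity and $q_i^2\neq1$ for all $i$.
\end{enumerate}
Put $[\ga]_i=(q^{(\ga,\al_i)}-q^{-(\ga,\al_i)})/(q_i-q_i^{-1})$, which in case
(a) means $2(\ga,\al_i)/(\al_i,\al_i)$.

Let $U=U^-U^0U^+$ be the quantized enveloping algebra, with generators $E_i$,
$F_i$, $K_i^{\pm1}$ and
$$\De(E_i)=E_i\ot K_i+1\ot E_i,\qquad \De(F_i)=F_i\ot1+K_i^{-1}\ot F_i.$$
In case (a), $U=U(\g)$ and $K_i=1$. In the other cases we take $U^\pm$ to be the
free algebras modulo the radical of the usual bilinear form, as in
\cite[Ch.~1]{l}. In case (b) this is the Drinfeld--Jimbo algebra. In case (c) it
is a small quantum group, and $U^\pm$ are finite-dimensional \cite{he}.

All $U$-modules are graded, $X=\bigoplus_{\ga\in\gha}X[\ga]$, and all morphisms
preserve the grading. The operators $E_i$ and $F_i$ have weights $\pm\al_i$, and
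on $X[\ga]$ we have $K_i=q^{(\ga,\al_i)}$ and $[E_i,F_j]=\de_{ij}[\ga]_i$. Fix a
linear function on $\gha$, the height, with value $1$ on each $\al_i$. A graded
space is \emph{bounded above} if the real parts of the heights of its weights
are. Let $\mathcal O$ be the category of finitely generated modules which are
bounded above, and $\Cat$ that of finite-dimensional modules with weights in
$P$. The Verma module with highest weight $\la$ is $M_\la$, its generator is
$m_\la$, and $m_\la^\ast$ is the dual functional. We need four standard facts,
for which we refer to \cite{j,l}.

\begin{enumerate}[(U1)]
\item Modules bounded above have a braiding $c_{X,Y}=\sigma\circ\R$. Here
$\sigma$ is the flip and
$$\R=q^{(\wt,\wt)}\Big(1+\sum_i(q_i-q_i^{-1})E_i\ot F_i+\dotsb\Big),$$
the omitted terms lying in $U^+_\ka\ot U^-_{-\ka}$ with $\ka$ of height at least
$2$.

\item The anti-involution $\tau$ of $U$ which fixes $U^0$ and has
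$\tau(E_i)=F_iK_i$, $\tau(F_i)=K_i^{-1}E_i$ preserves the coproduct, and
$(\tau\ot\tau)\R=\R^{21}$. Let $X^\tau$ be the graded dual of $X$, with $U$
acting through $\tau$, and let $\varphi^\tau$ be the transpose of a morphism
$\varphi$. For the modules that occur below we then have
$(X\ot Y)^\tau=X^\tau\ot Y^\tau$ and $(c_{X,Y})^\tau=c_{Y^\tau,X^\tau}$.

\item The determinants of the Shapovalov form $m_\la^\ast(u^+u^-m_\la)$ on
$U^+_\ka\times U^-_{-\ka}$ are non-zero polynomials in $\la$ in case (a), and
non-zero Laurent polynomials in the $q^{(\la,\al_i)}$ otherwise. We call $\la$
\emph{generic} if $M_{\la+\be}$ is irreducible for all $\be\in P$; this excludes
countably many hypersurfaces. For generic $\la$ we identify $M_\la^\tau$ with
$M_\la$ by $m_\la^\ast\mapsto m_\la$.

\item If $\de\in P$, no non-zero element of $U^-U^+$ annihilates $W[\de]$ for
all $W\in\Cat$. In cases (a) and (b) one takes for $W$ the tensor product of a
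lowest and a highest weight module with large extreme weights \cite[\S 23.3]{l}.
In case (c) one takes the module induced from the weight $\de$ of $U^0$.
\end{enumerate}

\subsection{Fusion and exchange matrices}

The material in this subsection comes from \cite[\S 2]{ev2}. Let
$W\in\mathcal O$, let $w\in W$ be homogeneous and suppose that $M_{\la'}$ is
irreducible, where $\la'=\la-\wt w$. There is a unique morphism
$\Phi^w_\la:M_\la\to M_{\la'}\ot W$ with
$(m_{\la'}^\ast\ot1)\Phi_\la^wm_\la=w$, and every morphism has this form. Since
$\Phi^w_\la m_\la$ is a singular vector, $u\ot1$ and $1\ot S^{-1}(u)$ agree on
it for $u\in U^+$. Therefore
$$\Phi^w_\la m_\la=\sum_a u_a^-m_{\la'}\ot S^{-1}(u_a^+)w,$$
where $u_a^\pm\in U^\pm_{\pm\ka_a}$ are dual bases for the Shapovalov form of
$M_{\la'}$.

Write $\Phi^{v,w}_\la=(\Phi^v_{\la-\wt w}\ot1)\Phi^w_\la$, and extend this
notation linearly. The fusion matrix $J_{VW}(\la)\in\End(V\ot W)$ is defined by
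$\Phi_\la^{v,w}=\Phi_\la^{J_{VW}(\la)(v\ot w)}$. Explicitly,
\begin{equation}\label{j}
\begin{split}
J_{VW}(\la)(v\ot w)&=\sum_aq^{-(\ka_a,\la-\wt v-\wt w)}\,u_a^-v\ot S^{-1}(u_a^+)w\\
&=v\ot w-\sum_i\frac{q^{-(\al_i,\la-\wt v-\wt w)}}{[\la-\wt w]_i}\,
F_iv\ot K_i^{-1}E_iw+\dotsb.
\end{split}
\end{equation}
The exchange matrix is
$R_{VW}(\la)=J_{VW}(\la)^{-1}\R^{21}J_{WV}^{21}(\la)$. Equivalently,
\begin{equation}\label{ex}
(1\ot c_{W,V})\Phi^{w,v}_\la=\sum_k\Phi_\la^{v_k,w_k},\qquad\text{where}\quad
R_{VW}(\la)(v\ot w)=\sum_kv_k\ot w_k.
\end{equation}
Both matrices are meromorphic in $\la$ and natural in $V$ and $W$. For
$V,W\in\Cat$ they are holomorphic at generic points. Applying the two hexagon
identities of the braiding to a product of three intertwiners gives
\begin{align}
\label{h1}R_{V\ot V',W}(\la)\,J^{12}_{VV'}(\la)
&=J^{12}_{VV'}(\la-h^{(3)})\,R^{23}_{V'W}(\la)\,R^{13}_{VW}(\la-h^{(2)}),\\
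\label{h2}R_{V,W\ot W'}(\la)\,J^{23}_{WW'}(\la-h^{(1)})
&=J^{23}_{WW'}(\la)\,R^{12}_{VW}(\la-h^{(3)})\,R^{13}_{VW'}(\la),
\end{align}
where $h^{(k)}$ is the weight in the $k$th factor.

Let $\la$ be generic and $V\in\Cat$. The maps $\Phi^v_{\la+\al}$ embed
$\bigoplus_\al M_{\la+\al}\ot V[\al]$ into $M_\la\ot V$, and a comparison of
characters shows that this is an isomorphism. Hence, for $\xi\in V[\al]^\ast$,
there is a unique morphism $\Pi^\xi_\la:M_{\la-\al}\ot V\to M_\la$ with
$\Pi_\la^\xi\Phi^v_\la=\xi(v)$ for all $v\in V[\al]$, and every morphism has
this form. We extend $\xi$ by zero to the other weight spaces. If $v\in V[\be]$,
$w\in W[\de]$ and $\al+\ga=\be+\de$, then \eqref{ex} gives
\begin{equation}\label{face}
(\Pi^\xi_{\la-\ga}\ot1)(1\ot c_{W,V})(\Phi^w_{\la-\be}\ot1)\Phi_\la^v
=\Phi_\la^{w'},\qquad w'=(\xi\ot1)R_{VW}(\la)(v\ot w).
\end{equation}

\subsection{The exchange dynamical quantum group}

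Let $\A$ be the vector space spanned by symbols $t_{\xi,v}$, where $V\in\Cat$,
$v\in V$ and $\xi\in V^\ast$. The symbols are bilinear and satisfy
$t_{\xi,\varphi v}=t_{\xi\varphi,v}$ for every morphism $\varphi$. We have
$\A=\bigoplus\A_{\al\be}$, where $t_{\xi,v}\in\A_{\al\be}$ if
$\xi\in V[\al]^\ast$ and $v\in V[\be]$. By taking direct sums, each element of
$\A_{\al\be}$ can be written as one such symbol. By restricting to the submodule
$Uv$, one sees that this symbol vanishes if and only if $\xi(Uv)=0$. In
particular, $\A_{\al\be}=0$ unless $\be-\al\in Q$. For a homogeneous basis $v_i$
of $V$ with dual basis $\xi_i$, let $L^V$ be the matrix with entries
$L^V_{ij}=t_{\xi_i,v_j}$.

The \emph{exchange dynamical quantum group} is $\F=\K_2\ot\A$, with
$\F_{\al\be}=\K_2\ot\A_{\al\be}$. Its product is determined by \eqref{com} and
\begin{equation}\label{prod}
L^{V\ot W}=\no{J_{VW}(\la)\,L_2^WL_1^V\,J_{VW}(\mu)^{-1}},
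\end{equation}
where the colons mean that all functions are written to the left, without
shifts. Associativity follows from the cocycle identity for $J$. The coproduct
and counit are
$$\De(L_{ij}^V)=\sum_kL^V_{ik}\ot L^V_{kj},\qquad
\ep(L^V_{ij})=\de_{ij}T_{-\wt v_i}.$$
In cases (a) and (b) this is the $\gh$-Hopf algebroid of \cite{ev2}, with
coefficients in $\K$ as in \cite{r}. For the antipode in case (c), see
Remark \ref{anti}. An antipode on $\F$ amounts to an inverse for each matrix
$L^V$. It is therefore respected by homomorphisms of $\gh$-bialgebroids, and we
need not keep track of it.

\section{Self-duality}

\subsection{A symmetric pairing}

We begin with the analogue of \cite[Corollary 3.20]{r}.

\begin{proposition}
There is a cobraiding on $\F$ such that, for $f,g\in\K_2$,
$t_{\xi,v}\in\A_{\al\be}$ and $t_{\eta,w}\in\A_{\ga\de}$,
\begin{equation}\label{cob}
\{f\,t_{\xi,v},g\,t_{\eta,w}\}=f(\la-\ga,\la)\,g(\la,\la-\be)\,
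(\xi\ot\eta)\big(R_{VW}(\la)(v\ot w)\big)\,T_{-\al-\ga}.
\end{equation}
\end{proposition}

\begin{proof}
The formula is well-defined because $R_{VW}$ is natural. The axioms concerning
the bigrading, the moment maps and the unit can be read off from it. In each of
the remaining identities, the two sides change in the same way when an argument
is multiplied by an element of $\K_2$. So it is enough to check them on entries
of the matrices $L^V$. By \eqref{prod}, the two rules \eqref{pr} then become
\eqref{h1} and \eqref{h2}. Condition \eqref{cb} becomes
$$\no{R_{VW}(\la)L_1^VL_2^W}=\no{L_2^WL_1^VR_{VW}(\mu)},$$
which by \eqref{prod} says that $c_{W,V}L^{W\ot V}=L^{V\ot W}c_{W,V}$. This holds
by the definition of $\A$.
\end{proof}

For $G=\mathrm{SL}(2)$ and $V=W=\C^2$, formula \eqref{j} shows that $R_{VW}$ is
$q^{-1/2}$ times the matrix used in \cite{r}. Thus \eqref{cob} is the cobraiding
of \cite[Proposition 4.1]{r} in that case.

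To obtain a pairing on $\F\times\F$ we identify $\F$ with $\F^\cop$, as is done
for $\mathrm{SL}(2)$ in \cite[\S 4.1]{r}. For $V\in\Cat$, define a
weight-preserving operator $B_V(\la)$ on $V$ by
$$(\Phi_\la^\xi)^\tau\Phi_\la^v=\xi(B_V(\la)v),\qquad
\xi\in V^\tau[\al],\ v\in V[\al].$$
It is meromorphic in $\la$ and natural in $V$, and $B_{V^\tau}=B_V^t$. For
generic $\la$ we have
\begin{equation}\label{tr}
(\Phi^\xi_\la)^\tau=\Pi_\la^{\xi B_V(\la)},
\end{equation}
so $B_V(\la)$ is invertible. Evaluating $(\Phi_\la^{\xi,\eta})^\tau\Phi_\la^{v,w}$
in two ways gives
\begin{equation}\label{orth}
J_{V^\tau W^\tau}(\la)^t\,B_{V\ot W}(\la)\,J_{VW}(\la)
=B_V(\la-h^{(2)})\ot B_W(\la).
\end{equation}

\begin{proposition}\label{sym}
The formula
$$\Psi\big(f(\la,\mu)L^V\big)=f(\mu,\la)\,
\no{B_V(\mu)^{-1}(L^{V^\tau})^tB_V(\la)}$$
defines an involutive isomorphism of $\gh$-bialgebroids $\Psi:\F\to\F^\cop$. The
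pairing $\lx x,y\rx=\{\Psi(x),y\}$ on $\F\times\F$ is symmetric.
\end{proposition}

\begin{proof}
The map $\Psi$ is well-defined by naturality, and sends $\F_{\al\be}$ to
$\F_{\be\al}$. It is an involution since $B_{V^\tau}=B_V^t$. It preserves the
counit. It reverses the coproduct, because in
$\sum_k\Psi(L_{kj})\ot\Psi(L_{ik})$ the factor $B_V(\mu)^{-1}$ in the first leg
cancels the factor $B_V(\la)$ in the second. Let $C(\la)$ be the right-hand side
of \eqref{orth}. By \eqref{com}, \eqref{prod} and \eqref{orth},
\begin{align*}
\Psi(L^W)_2\,\Psi(L^V)_1
&=\no{C(\mu)^{-1}\big(L_2^{W^\tau}L_1^{V^\tau}\big)^tC(\la)}\\
&=\no{J_{VW}(\mu)^{-1}\,\Psi(L^{V\ot W})\,J_{VW}(\la)}=\Psi(L_2^WL_1^V).
\end{align*}
Hence $\Psi$ is multiplicative.

Let $s=t_{\xi,v}\in\A_{\al\be}$ and $t=t_{\eta,w}\in\A_{\ga\de}$. Then
$\lx s,t\rx=0$ unless $\al+\de=\be+\ga$, and
$$\lx fs,gt\rx=f(\la,\la-\ga)\,g(\la,\la-\al)\,\lx s,t\rx.$$
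If $\al+\de=\be+\ga$, then \eqref{face} and \eqref{tr} show that $\lx s,t\rx$ is
$T_{-\be-\ga}$ multiplied on the left by the scalar
$$\Pi^\eta_\la\,\big((\Phi^v_{\la-\ga})^\tau\ot1\big)\,(1\ot c_{W,V^\tau})\,
(\Phi^w_{\la-\al}\ot1)\,(\Pi_\la^\xi)^\tau\in\End_U(M_\la)=\C.$$
Transposition leaves a scalar unchanged. By (U2), it turns this expression into
the corresponding one for $\lx t,s\rx$.
\end{proof}

\subsection{The radical}

For $\ga\in P$, let $\m_\ga$ be the ideal of all $f\in\K_2$ with
$f(\la,\la-\ga)=0$. Put
$$I=\Big(\bigcap_{\ga\in P}\m_\ga\Big)\ot\A,\qquad \Fb=\F/I.$$

\begin{theorem}\label{rad}
Let $\al,\be,\ga,\de\in P$ with $\al+\de=\be+\ga$. An element $x\in\F_{\al\be}$
satisfies $\lx x,\F_{\ga\de}\rx=0$ if and only if $x\in\m_\ga\F_{\al\be}$.

Consequently, the radical of $\lx\cdot,\cdot\rx$ and both radicals of the
cobraiding are equal to $I$. The quotient $\Fb$ is an $\gh$-bialgebroid with a
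symmetric non-degenerate pairing on $\Fb\times\Fb$.
\end{theorem}

For $G=\mathrm{SL}(2)$ and $0<q<1$, the description of the radical is
\cite[Theorem 4.7]{r}. We will prove more, namely, non-degeneracy at every
generic value of the dynamical variable. The first lemma expresses the familiar
principle that the components of the $\Phi^w$ are dense among all linear maps
between two generic Verma modules.

\begin{lemma}\label{dense}
Let $\la$ be generic and $\de\in P$. Let $n_1,\dots,n_k\in M_\la$ be linearly
independent, and let $\zeta_1,\dots,\zeta_k$ lie in the graded dual of
$M_{\la-\de}$. If $\sum_j(\zeta_j\ot1)\Phi^w_\la n_j=0$ for all $W\in\Cat$ and
$w\in W[\de]$, then every $\zeta_j$ is zero.
\end{lemma}

\begin{proof}
Let $M^\vee$ be the graded dual of $M_{\la-\de}$, with $U$ acting through the
antipode. It is irreducible with lowest weight vector $m^\ast=m^\ast_{\la-\de}$.
Thus $U^+(m^\ast\ot m_\la)=M^\vee\ot m_\la$, and induction on the height in the
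second factor gives $U^-U^+(m^\ast\ot m_\la)=M^\vee\ot M_\la$. Write
$\sum_j\zeta_j\ot n_j=u(m^\ast\ot m_\la)$ with $u\in U^-U^+$. The map
$\zeta\ot n\mapsto(\zeta\ot1)\Phi^w_\la n$ is a morphism $M^\vee\ot M_\la\to W$
which sends $m^\ast\ot m_\la$ to $w$. So the hypothesis says that $uw=0$ for all
$w$. By (U4), $u=0$.
\end{proof}

\begin{lemma}\label{point}
Let $\la$ be generic, $t_{\xi,v}\in\A_{\al\be}$ and $\de\in P$. If
$$(\xi\ot1)R_{VW}(\la)(v\ot w)=0\qquad\text{for all } W\in\Cat,\ w\in W[\de],$$
then $t_{\xi,v}=0$.
\end{lemma}

\begin{proof}
Put $\ga=\be+\de-\al$, $M=M_{\la-\be}$ and $M'=M_{\la-\be-\de}$. The idea is to
move the braiding in \eqref{face} from $W$ to the Verma modules. By naturality
and the hexagon identity,
$$(1\ot c_{W,V})(\Phi^w_{\la-\be}\ot1)
=(c_{M',V}^{-1}\ot1)(1\ot\Phi^w_{\la-\be})\,c_{M,V}.$$
Consider the morphisms
$$\varphi=c_{M,V}\,\Phi_\la^v:M_\la\to V\ot M,\qquad
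\psi=\Pi^\xi_{\la-\ga}\,c_{M',V}^{-1}:V\ot M'\to M_{\la-\ga},$$
which do not depend on $W$. By \eqref{face}, the hypothesis says that
$(\psi\ot1)(1\ot\Phi^w_{\la-\be})\varphi=0$ for all $W$ and $w$.

Let $V'=\{y\in V;\ \psi(y\ot M')=0\}$. The formulas for $\De(E_i)$ and
$\De(F_i)$ show that $V'$ is a submodule. Given $m\in M_\la$, write
$\varphi(m)=\sum_jy_j\ot n_j$ with the $n_j$ linearly independent. For any
$\zeta$ in the graded dual of $M_{\la-\ga}$, Lemma \ref{dense} applies to the
functionals $\zeta_j(n)=\zeta(\psi(y_j\ot n))$ and shows that they vanish. Hence
all $y_j$ lie in $V'$, and $\varphi$ takes values in $V'\ot M$.

Since the braiding is natural, $\Phi^v_\la$ takes values in $M\ot V'$, so
$v\in V'$. For the same reason $\Pi^\xi_{\la-\ga}$ vanishes on $M'\ot V'$, so
$\xi(y)=\Pi^\xi_{\la-\ga}\Phi^y_{\la-\ga}=0$ for $y\in V'[\al]$. Therefore
$\xi(Uv)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rad}]
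Write $\Psi(x)=\sum_kf_ks_k$, with $f_k\in\K_2$ and linearly independent
$s_k\in\A_{\be\al}$. Suppose that $\lx x,\F_{\ga\de}\rx=0$. At any generic $\la$
where the functions $f_k(\la-\ga,\la)$ are holomorphic, \eqref{cob} and
Lemma \ref{point} give $\sum_kf_k(\la-\ga,\la)s_k=0$. Such points are dense, so
$f_k\in\m_{-\ga}$ for all $k$. The converse is clear from \eqref{cob}. Since
$\Psi$ interchanges $\m_\ga\F_{\al\be}$ and $\m_{-\ga}\F_{\be\al}$, this proves
the first statement.

The radical is bigraded, since different components of $x$ pair with an element
of $\F_{\ga\de}$ into different components of $D$. Letting $\ga$ vary, we find
that it equals $I$. As $\Psi(I)=I$ and $\lx\cdot,\cdot\rx$ is symmetric, $I$ is
also the left and the right radical of the cobraiding. Finally, $I$ is the
kernel of a homomorphism $\F\to\F^\ast$, so the structure passes to the quotient
as in \cite[Lemma 4.6]{r}.
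\end{proof}

\section{$\F$ and the quantized enveloping algebra}

\subsection{Inverting the principal minors}

Let $\U$ be the algebra generated by $U^-$, $U^+$, $\K_2$ and a copy
$\{T_\be\}_{\be\in P}$ of the group $P$. The relations say that $T_\be$ commutes
with $U^\pm$ and that
\begin{gather*}
T_\be f(\la,\mu)=f(\la+\be,\mu+\be)T_\be,\qquad
[E_i,F_j]=\de_{ij}[\mu-\la]_i,\\
E_if(\la,\mu)=f(\la+\al_i,\mu)E_i,\qquad F_if(\la,\mu)=f(\la-\al_i,\mu)F_i.
\end{gather*}
This is an $\gh$-algebra, with $T_{-\be}\in\U_{\be\be}$, $E_i\in\U_{-\al_i,0}$
and $F_i\in\U_{\al_i,0}$.

A \emph{difference module} is a vector space $N$ over $\K$ with an action of $P$
satisfying $T_\be(fn)=(T_\be f)T_\be n$. An $\gh$-representation of $\U$ is the
same thing as a $U$-module with a difference module structure which preserves
the weight spaces and commutes with $U$. For example, if $W$ is a $U$-module and
$N$ a difference module, then $W\ot_\C N$ is an $\gh$-representation, graded by
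the weights of $W$.

The elements $u^-u^+T_\be$, where $u^\pm$ run through homogeneous bases of
$U^\pm$, span $\U$ as a left $\K_2$-module. They form a basis, and $\U$ acts
faithfully on the family of all $W\ot\K$ with $W\in\mathcal O$. To see both
facts, take for $W$ the module generated by a vector $w$ of weight $\de\in\gha$,
with the sole relation that $U^+_\ka w=0$ for $\ka$ of height at least $n$. The
vectors $u^-u^+w$ with $u^+$ of height less than $n$ are independent, the $T_\be$
are independent over $\K$, and $n$ and $\de$ are arbitrary. In particular, $U$ is
a subalgebra of $\U$, with
\begin{equation}\label{cartan}
K_i=q^{(\mu-\la,\al_i)}\quad\text{in cases (b), (c)},\qquad
h=(\mu-\la)(h),\ h\in\gh,\quad\text{in case (a)}.
\end{equation}

The representations of $\F$ in the next statement are those of \cite{ev2}.

\begin{proposition}\label{pi}
There is a unique homomorphism of $\gh$-algebras $\pi:\F\to\U$ such that, for
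$t_{\xi,v}\in\A_{\al\be}$, $W\in\mathcal O$, $w\in W$ and $g\in\K$,
$$\pi(t_{\xi,v})(w\ot g)=(\xi\ot1)R_{VW}(z)(v\ot w)\,g(z-\be).$$
\end{proposition}

\begin{proof}
Consider the entries of $J_{VW}(z)$, $J_{WV}^{21}(z)$ and $\R^{21}$ with respect
to a homogeneous basis of $V$. By \eqref{j} and (U1), each entry acts on $w$ as a
finite sum of elements of $U^\pm$, multiplied by functions of $z$ and functions
of $z-\wt w$. None of these depend on $W$. Thus the three operators come from
matrices over $\U$. So does $J_{VW}(z)^{-1}$, since the first matrix is
unipotent. This defines $\pi$ as a $\K_2$-linear map preserving the bigrading. By
\eqref{h1}, it respects \eqref{prod} in each $W\ot\K$, and hence in $\U$.
\end{proof}

Let $P_+$ be the set of dominant weights in cases (a) and (b), and $P_+=P$ in
case (c). For $\nu\in P_+$, let $V_\nu\in\Cat$ be the irreducible module with
highest weight $\nu$ in cases (a) and (b), and $V_\nu=M_\nu$ in case (c). The
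\emph{principal minor} $a_\nu\in\A_{\nu\nu}$ is $t_{\xi^+,v^+}$, where $v^+$ is
the highest weight vector of $V_\nu$ and $\xi^+$ is the dual functional.

\begin{theorem}\label{loc}
The homomorphism $\pi$ is injective. The elements $\pi(a_\nu)$ are invertible,
$a_\nu a_{\nu'}=a_{\nu+\nu'}$, and every element of $\U$ can be written both as
$\pi(x)\pi(a_\nu)^{-1}$ and as $\pi(a_\nu)^{-1}\pi(y)$. Thus $\U$ is the
two-sided Ore localization of $\F$ at the principal minors. In case
\textup{(c)}, $\pi$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $s_1,\dots,s_n\in\A_{\al\be}$ be linearly independent, and write
$\pi(s_k)=\sum_lp_{kl}\,u_l\,T_{-\be}$, where $p_{kl}\in\K_2$ and the $u_l$ are
the basis elements $u^-u^+$ of weight $\be-\al$. On a vector $w\ot1$ of weight
$\de=\al-\be$, this operator has the value $\sum_lp_{kl}(z,z)u_lw$. By
Lemma \ref{point}, the matrix $(p_{kl}(z,z))$ has rank $n$ over $\K$. Hence
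$(p_{kl})$ has a non-zero minor of size $n$. Since $\K_2$ is a domain, the
$\pi(s_k)$ are independent over $\K_2$. This proves that $\pi$ is injective.

Next, let $V\in\Cat$ have all its weights in $\nu-Q_+$. Take $v^+\in V[\nu]$,
$\xi^+\in V[\nu]^\ast$, $v\in V[\nu-\al_i]$ and $\xi\in V[\nu-\al_i]^\ast$. We
claim that
\begin{equation}\label{gen}
\begin{split}
\pi(t_{\xi^+,v^+})&=\xi^+(v^+)\,q^{(\nu,\mu-\la)}\,T_{-\nu},\\
\pi(t_{\xi^+,v})&=-\xi^+(E_iv)\,
\frac{q^{(\nu,\mu-\la)-(\al_i,\la)}}{[\mu-\nu+\al_i]_i}\,F_i\,T_{\al_i-\nu},\\
\pi(t_{\xi,v^+})&=\xi(F_iv^+)\,
\frac{q^{(\nu,\mu-\la)+(\al_i,2\la-\mu+\al_i)}}{[\la+\al_i]_i}\,E_i\,T_{-\nu}.
\end{split}
\end{equation}
Indeed, in $R_{VW}=J_{VW}^{-1}\R^{21}J_{WV}^{21}$ the non-diagonal terms of
$J_{WV}^{21}$ raise the weight in $V$, while those of the other two factors lower
it. So the first formula involves only diagonal terms, and the second only the
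term of height one in $J_{WV}^{21}$. For the third there are two contributions,
from $\R^{21}$ and from $J_{VW}^{-1}$. On a vector $w$ of weight $\de$, they add
up to $\xi(F_iv^+)E_iw$ times
$$q^{(\nu,\de)+(\al_i,\nu-\de-\al_i)}
\left(q_i-q_i^{-1}+\frac{q^{-(\al_i,z-\de)}}{[z-\de]_i}\right).$$
The last factor equals $q^{(\al_i,z-\de)}/[z-\de]_i$. Substituting $z=\mu$ and
$\de+\al_i=\mu-\la$ gives the claim.

The first formula shows that $\pi(a_\nu)$ is invertible and that
$a_\nu a_{\nu'}=a_{\nu+\nu'}$. All the functions in \eqref{gen} are units of
$\K_2$. Choose $\nu_0\in P$ with $(\nu_0,\al_i)>0$ for all $i$, and apply
\eqref{gen} to $V_{\nu_0}$ and $V_{\nu_0}^\tau$. We find that $\pi(\F)$ contains
$$E_iT_{-\nu_0},\qquad F_iT_{\al_i-\nu_0},\qquad T_{-\nu}\quad(\nu\in P_+).$$
The $T_\be$ commute with $U^\pm$ and normalize $\K_2$. Hence, for any $u\in\U$,
both $uT_{-n\nu_0}$ and $T_{-n\nu_0}u$ lie in $\pi(\F)$ when $n$ is large. In case
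(c), $\pi(\F)$ contains every $T_\be$, so it is all of $\U$.
\end{proof}

From now on we regard $\F$ as a subalgebra of $\U$.

\begin{remark}\label{anti}
By the proof of Proposition \ref{pi}, each $L^V$ is a product of invertible
matrices over $\U$. Hence $\F$ has an antipode in case (c) as well.
\end{remark}

\subsection{The localization cannot be avoided}

For $G=\mathrm{SL}(2)$ we have $\al_1=2\nu_0$ when $\nu_0$ is the fundamental
weight. The elements $E_1T_{-\nu_0}$ and $F_1T_{\nu_0}$ of $\F$ then generate a
copy of $U$, together with the Cartan elements \eqref{cartan}. Up to
normalization and the symmetry $\Psi$, this recovers \cite[Proposition 4.2]{r},
after which it is asked whether the same happens for other groups.
Theorem \ref{loc} gives a positive answer after localization. Without
localization the answer is negative, provided that one keeps the same Cartan
elements.

\begin{proposition}
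Assume \textup{(a)} or \textup{(b)}, and suppose that $\g$ has a simple factor of
rank at least two. Then there is no algebra homomorphism $\iota:U\to\F$ given on
$U^0$ by \eqref{cartan}.
\end{proposition}

\begin{proof}
Choose $i\neq j$ with $(\al_i,\al_j)\neq0$. Let $s$ be the reflection in $\al_j$,
and write $s\cdot z=s(z+\rho)-\rho$, where $\rho$ is half the sum of the positive
roots. The dynamical Weyl group \cite[\S\S 3--4]{ev3} provides meromorphic
operators $Z_V(z):V[\be]\to V[s\be]$, natural in $V\in\Cat$ and equal to $1$ on
the trivial module, such that
$$Z_{V\ot W}(z)J_{VW}(z)=J_{VW}(s\cdot z)\,Z_W^{(2)}(z)\,Z_V^{(1)}(z-h^{(2)}).$$
Comparing with \eqref{com} and \eqref{prod}, we obtain an algebra homomorphism
$\chi:\F\to D$ with
$$\chi(f)=f(s\cdot z,z),\qquad \chi(t_{\xi,v})=\xi(Z_V(z)v)\,T_{-\wt v}.$$
It vanishes on $\F_{\al\be}$ unless $\al=s\be$, and hence unless
$\be-\al\in\Z\al_j$.

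Suppose that $\iota$ exists. The commutation relations with $U^0$ force
$\iota(E_i)$ to lie in the sum of the $\F_{\al\be}$ with $\be-\al=\al_i$. Thus
$\chi(\iota(E_i))=0$, and so $0=\chi(\iota([E_i,F_i]))=[z-s\cdot z]_i$. But
$z-s\cdot z$ runs through all multiples of $\al_j$ and $(\al_i,\al_j)\neq0$, so
this function is not zero.
\end{proof}

\subsection{Representations}

We can now describe the representations of $\F$, with no assumption on how they
depend on the dynamical variable.

\begin{theorem}\label{rep}
Every $\gh$-representation of $\F$ which is bounded above extends uniquely to
$\U$. Thus the category of such representations is that of $U$-modules bounded
above, equipped with a commuting, weight-preserving structure of difference
module.

In cases \textup{(a)} and \textup{(b)}, every finite-dimensional
$\gh$-representation of $\F$ with weights in $P$ is of the form
$\bigoplus_{\nu\in P_+}V_\nu\ot N_\nu$, with uniquely determined
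finite-dimensional difference modules $N_\nu$.
\end{theorem}

\begin{proof}
We first show that, for $\nu\in P_+$,
\begin{equation}\label{one}
1\in\sum_{\xi}\F\,t_{\xi,v^+},
\end{equation}
where $v^+$ is the highest weight vector of $V_\nu$ and $\xi$ runs through a
homogeneous basis of $V_\nu^\ast$. Let $V=V_\nu^\tau$, let $V^\vee$ be its dual
module and let $e\in V\ot V^\vee$ be the canonical invariant. Choose
$0\neq\theta\in V[\nu]^\ast$ and a homogeneous functional $\eta$ on $V^\vee$ with
$(\theta\ot\eta)(e)=1$. Then $t_{\theta\ot\eta,e}=1$. By \eqref{j},
$(\theta\ot\eta)J_{VV^\vee}=\theta\ot\eta$. So \eqref{prod} shows that
$1\in\sum_{v\in V}\F\,t_{\theta,v}$, and applying $\Psi$ gives \eqref{one}.

Call a module \emph{torsion} if each vector is annihilated by some $a_\nu$. We
claim that a graded torsion $\F$-module $Y$ which is bounded above is zero.
Otherwise, there is a weight $\om$ of $Y$ such that no $\om+\ka$ with
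$0\neq\ka\in Q_+$ is a weight. Take $0\neq y\in Y_\om$ and $\nu$ with $a_\nu y=0$.
Apart from $a_\nu$, all the elements $t_{\xi,v^+}$ in \eqref{one} raise weights,
so they too annihilate $y$. Hence $y=0$, a contradiction.

Now let $X$ be an $\gh$-representation which is bounded above. By
Theorem \ref{loc}, the kernel and cokernel of $X\to\U\ot_\F X$ are graded torsion
modules. Since the $a_\nu$ have weight zero, all their weights are weights of
$X$. So both vanish. The $a_\nu$ therefore act invertibly on $X$, and the first
statement follows.

If $X$ is finite-dimensional with weights in $P$, then the $E_i$ and $F_i$ act
nilpotently. In cases (a) and (b), $X$ is thus a direct sum of modules $V_\nu$,
and we take $N_\nu=\Hom_U(V_\nu,X)$.
\end{proof}

\section{The dual}

\subsection{Computation of the dual}

Theorem \ref{rad} gives an embedding $\Fb\to\Fb{}^\ast$, and we now determine how
far it is from being onto. Since $\Psi$ identifies $\Fb{}^\ast$ with
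$(\Fb{}^\cop)^\ast$, we may work with the latter and with the cobraiding.

Let $\E$ be the algebra of functions on
$$\Omega=\{(\la,\mu)\in\gha\times\gha;\ \la-\mu\in P\}$$
which are meromorphic on each component, and let $\E_0$ be the image of $\K_2$ in
$\E$. Then $\Fb=\E_0\ot\A$. A \emph{cocycle} is an invertible matrix $g$ over
$\E$ with
$$g(\la,\mu)\,g(\mu,\nu)=g(\la,\nu).$$
Cocycles correspond to finite-dimensional difference modules with a basis,
through $T_{-\be}n_l=\sum_kg_{kl}(z,z-\be)n_k$. The module is called
\emph{trivial} if it has a basis of $P$-invariant vectors. This means that
$g(\la,\mu)=Y(\la)Y(\mu)^{-1}$ for an invertible matrix $Y$ over $\K$. Let
$\E_1\subseteq\E$ be the $\E_0$-span of the entries of all cocycles.

Formula \eqref{cob} makes sense for $g\in\E$. It defines a map
$\jmath:\E\ot\A\to(\Fb{}^\cop)'$ by
$$\jmath(g\,t)(x)=g(\la,\la-\be)\,\{x,t\},\qquad x\in\F_{\al\be}.$$
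On $\Fb$, this is the embedding induced by the cobraiding.

\begin{theorem}\label{dual}
The map $\jmath$ restricts to a bijection
$$\E_1\ot\A\longrightarrow(\Fb{}^\cop)^\ast\simeq\Fb{}^\ast.$$
In other words, the dual of $\Fb$ is obtained from $\Fb$ by adjoining the entries
of all cocycles to its ring of coefficients.
\end{theorem}

\begin{proof}
We first check that $\jmath$ is injective. Suppose that
$\jmath(\sum_kg_kt_k)=0$, with linearly independent $t_k\in\A_{\ga\de}$. Fix
$\be\in P$ and put $\al=\be+\de-\ga$. The element
$y=\sum_kg_k(\la,\la-\be)t_k$ of $\F_{\ga\de}$ satisfies
$\{\F_{\al\be},y\}=0$, that is, $\lx y,\F_{\be\al}\rx=0$. By Theorem \ref{rad},
$g_k(\la,\la-\be)=0$ for all $k$. Since $\be$ is arbitrary, $g_k=0$.

Next we describe the dual in terms of representations. An element
$\phi\in(\Fb{}^\cop)'_{\ga\de}$ is determined by the map $\bar\phi(a)=\phi(a)1$
from $\Fb$ to $\K$. The conditions of \S\ref{ssd} say that $\bar\phi$ vanishes on
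$\Fb_{\al\be}$ unless $\al+\ga=\be+\de$, and that
\begin{equation}\label{lin}
\bar\phi(fa)=f(z-\ga,z)\,\bar\phi(a),\qquad f\in\K_2.
\end{equation}
The expansion \eqref{fin} reads
\begin{equation}\label{fin2}
\bar\phi(ab)=\sum_k\bar\phi_k'(a)\,T_{-\be}\big(\bar\phi_k''(b)\big),\qquad
a\in\Fb_{\al\be}.
\end{equation}
Let $X$ be a finite-dimensional $\gh$-representation of $\Fb$, let $x\in X_\de$
and let $\zeta$ be a $\K$-linear functional on $X$ supported on $X_\ga$. The
\emph{matrix element} $\bar\phi(a)=\zeta(ax)$ satisfies all these conditions, as
one sees by expanding $bx$ in a homogeneous basis.

Conversely, suppose that $\bar\phi$ satisfies them. Let $X$ be the quotient of
$\Fb$ by the left ideal $\{b;\ \bar\phi(\Fb b)=0\}$. By \eqref{fin2}, this ideal
contains the common kernel of finitely many $\K$-linear functionals, so $X$ is
finite-dimensional. We grade $X$ by giving the image of $\Fb_{\al\be}$ the weight
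$\de+\be-\al$. If $b$ has weight $\om$ and $a\in\Fb_{\al\be}$, then \eqref{lin}
gives
$$\bar\phi\big(a\,(f(\la)-f(\mu-\om))\,b\big)
=\big(f(z-\ga-\al)-f(z-\be-\om)\big)\,\bar\phi(ab).$$
This vanishes, since $\bar\phi(ab)\neq0$ implies $\om+\be-\al=\ga$. Thus $X$ is an
$\gh$-representation, and $\bar\phi$ is a matrix element of it.

It remains to list the matrix elements. The $\gh$-representations of $\Fb$ are
those of $\F$ with weights in $P$. Indeed, the functions
$e^{2\pi i(\mu-\la)(h)}-1$, for $h$ in the lattice dual to $P$, belong to $I$ and
exclude all other weights. By Theorem \ref{rep}, a finite-dimensional
$\gh$-representation $X$ of $\Fb$ extends to $\U$. For each weight $\de$ of $X$,
let $W_\de$ be the $U$-module induced from the weight $\de$, divided by the
annihilator of $X_\de$. Only finitely many of the spaces $U^\pm_{\pm\ka}$ act
non-trivially on $X$, so $W_\de\in\Cat$. Moreover, $X$ is a quotient of
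$\bigoplus_\de W_\de\ot X_\de$, where $X_\de$ is viewed as a difference module.

Hence $(\Fb{}^\cop)^\ast$ is spanned by the matrix elements of the representations
$W\ot N$, with $W\in\Cat$ and $N$ finite-dimensional. Let $N$ have basis $n_l$ and
cocycle $g$. By Proposition \ref{pi} and \eqref{cob}, the matrix element given by
$x=w\ot f_2n_l$ and $\zeta=\eta\ot f_1n_k^\ast$, where $f_1,f_2\in\K$, is
\begin{equation}\label{me}
\jmath\big(f_1(\la)\,g_{kl}(\la,\mu)\,f_2(\mu)\,t_{\eta,w}\big).
\end{equation}
These elements span $\jmath(\E_1\ot\A)$.
\end{proof}

\begin{corollary}\label{rank}
If $G$ has rank one, the pairing induces an isomorphism $\Fb\simeq\Fb{}^\ast$. If
$G$ has rank at least two, the $\gh$-bialgebroids $\Fb$ and $\Fb{}^\ast$ are not
isomorphic.
\end{corollary}

\begin{proof}
By a theorem of Praagman \cite{p}, the equation $Y(z+1)=C(z)Y(z)$ has an
invertible meromorphic solution on $\C$ for every invertible meromorphic matrix
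$C$. So in rank one all finite-dimensional difference modules are trivial, and
$\E_1=\E_0$.

In rank $r\geq2$, choose coordinates in which $P=\Z^r$. Then
$$g(\la,\mu)=(1-e^{2\pi i\la_2})^{\la_1-\mu_1}$$
is a cocycle. On the component $\la-\mu=(n,0,\dots,0)$ of $\Omega$, it has order
$n$ along the hyperplane $\la_2=0$. For an element of $\E_0$ these orders are
bounded below as $n$ runs through $\Z$, so $g\notin\E_0$. Thus $\jmath(g)$, being
the matrix element of a one-dimensional representation, is a group-like element
of bidegree $(0,0)$ which is not in the image of $\K_2$.

No such element exists in $\Fb$. Indeed, view a group-like $x\in\Fb_{00}$ as a
function on $\Omega$ with values in $\A_{00}$. In the coalgebra $\A$ we have
$$\De(x(\la,\nu))=x(\la,\mu)\ot x(\mu,\nu),\qquad \ep(x(\la,\la))=1.$$
So $x(\la,\la)$ is a character of $U$ which vanishes on the $E_i$ and $F_i$, and
hence $x(\la,\la)=1$. Putting $\mu=\la$ and applying $\id\ot\,\ep$ shows that
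$x(\la,\nu)$ is a multiple of $1$. Thus $x\in\E_0$.
\end{proof}

\subsection{The rational part of the dual}

In this subsection we assume (a) or (b). Let $\Kr\subset\K$ be the field of
rational functions in case (a), and the field generated by the functions
$q^{(\la,\be)}$, $\be\in P$, in case (b). We call a finite-dimensional
$\gh$-representation of $\F$ \emph{rational} if it has a homogeneous basis in
which the elements of $\A$ have matrices over $\Kr$. The representations $W\ot\K$
with $W\in\Cat$ are rational. Once the dual is restricted accordingly,
self-duality holds in the strict sense in every rank.

\begin{theorem}\label{rat}
Every rational $\gh$-representation of $\F$ with weights in $P$ is isomorphic to
$W\ot\K$ for a module $W\in\Cat$, unique up to isomorphism. The embedding
$\jmath$ maps $\Fb$ onto the span of the matrix elements of these
representations.
\end{theorem}

The isomorphism is meromorphic and cannot in general be taken rational. For
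$\mathrm{SL}(2)$ and $q=1$, for instance, the difference module with $T_1n=zn$
needs the gamma function to become trivial.

For the proof we must solve rational difference systems in several variables. We
adapt the vector bundle method of \cite{p}; for the general theory of such
systems see \cite{s}.

\begin{lemma}\label{triv}
If $N$ is a finite-dimensional difference module over $\Kr$, then
$\K\ot_{\Kr}N$ is trivial.
\end{lemma}

\begin{proof}
The field $\Kr$ is the function field of an algebraic group $Y$ covered by
$\gha$. Namely, $Y=\gha$ in case (a), and $Y=\Hom(P,\C^\times)$ in case (b), with
covering map $\la\mapsto q^{(\la,\cdot)}$. Fix a basis of $N$ and a basis
$\be_1,\dots,\be_r$ of $P$. For an irreducible hypersurface $H\subset Y$, we
consider lattices in $N$ over the local ring of $H$, and call the one spanned by
our basis standard. Say that $H$ is good if each $T_{\pm\be_k}$ maps the standard
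lattice at $H$ onto the standard lattice at the translate of $H$. All but
finitely many $H$ are good.

View an orbit $P/P_H$ of hypersurfaces as a Cayley graph with respect to the
$\be_k$. It is infinite, since subgroups of finite index in $P$ are Zariski dense
in $Y$. At a vertex far out in a given end of the graph, a fixed finite set of
generators of $P_H$ is represented by closed paths through good vertices. The
standard lattice at that vertex is then $P_H$-invariant. Its translates form a
$P$-invariant family of lattices on the orbit, which is standard near the given
end. If all vertices are good, the family is standard everywhere. If $P/P_H$ has
rank at least two, there is only one end, and the family is standard at all but
finitely many vertices.

If $P/P_H$ has rank one, let $\ga\in P$ be primitive and orthogonal to $P_H$, and
write $(P,\ga)=d\Z$ with $d>0$. Since $H$ is invariant under the Zariski closure
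of $P_H$, it is a level set of $(\la,\ga)$ in case (a), and of $q^{(\la,\ga)}$ in
case (b). In case (a) the orbit is locally finite, and we use the family
belonging to either end. In case (b) the preimage of the orbit in $\gha$ consists
of the distinct hyperplanes
$$(\la,\ga)=b+kd+2\pi im/\hbar,\qquad k,m\in\Z,$$
for some $b\in\C$, and $P$ acts by changing $k$. For each $m$ we use the family
belonging to the end $k\to+\infty$ if $\operatorname{Re}(2\pi im/\hbar)\leq0$,
and to the end $k\to-\infty$ otherwise. On the hyperplanes with non-standard
lattice, a bound on $kd+2\pi im/\hbar$ then implies a bound on $k$, and hence on
$m$.

We have now attached a lattice to each component of the preimage of each $H$. The
assignment is $P$-invariant, and the components with non-standard lattice form a
locally finite family. Let $\mathcal L$ be the sheaf on $\gha$ of meromorphic
$N$-valued functions which belong to the chosen lattice along each of these
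components, and have no poles along other hypersurfaces. Locally, $\mathcal L$ is
cut out from a free sheaf of functions with a fixed denominator by finitely many
conditions. Each of them requires a holomorphic linear form to vanish to a given
order along a hypersurface. Hence $\mathcal L$ is coherent. Being $P$-invariant,
it descends to the Stein manifold $\gha/P\simeq(\C^\times)^r$. By Cartan's
Theorem A, it has $\dim N$ global sections which are independent at a general
point. These form an invariant basis of $\K\ot_{\Kr}N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rat}]
Let $X$ be rational with weights in $P$, and let $X_{\mathrm{rat}}$ be the
$\Kr$-span of a basis as in the definition. By Theorem \ref{rep},
$X=\bigoplus_\nu V_\nu\ot N_\nu$, where $N_\nu$ may be identified with the space
of vectors of weight $\nu$ annihilated by all $E_i$. By \eqref{gen}, the
$T_{-\nu}$ with $\nu\in P_+$ act on $X$ by matrices over $\Kr$, which are
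invertible. Hence all $T_\be$ preserve $X_{\mathrm{rat}}$ and, by \eqref{gen}
again, so do the $E_i$. Thus each $N_\nu$ is defined over $\Kr$, and is trivial by
Lemma \ref{triv}. This gives $X\simeq W\ot\K$, where $W$ contains $V_\nu$ with
multiplicity $\dim N_\nu$. By \eqref{me} with $g=1$, the matrix elements of the
representations $W\ot\K$ span $\jmath(\E_0\ot\A)=\jmath(\Fb)$.
\end{proof}

\begin{thebibliography}{EV3}

\bibitem[EN]{en} P.~Etingof and D.~Nikshych, {\it Dynamical quantum groups at
roots of $1$}, Duke Math.\ J.\ 108 (2001), 135--168.

\bibitem[EV1]{ev1} P.~Etingof and A.~Varchenko, {\it Solutions of the quantum
dynamical Yang--Baxter equation and dynamical quantum groups}, Comm.\ Math.\
Phys.\ 196 (1998), 591--640.

\bibitem[EV2]{ev2} P.~Etingof and A.~Varchenko, {\it Exchange dynamical quantum
groups}, Comm.\ Math.\ Phys.\ 205 (1999), 19--52.

\bibitem[EV3]{ev3} P.~Etingof and A.~Varchenko, {\it Dynamical Weyl groups and
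applications}, Adv.\ Math.\ 167 (2002), 74--127.

\bibitem[F]{f} G.~Felder, {\it Elliptic quantum groups}, XIth International
Congress of Mathematical Physics (Paris, 1994), 211--218, Internat.\ Press,
Cambridge, MA, 1995.

\bibitem[Ha]{ha} J.~T.~Hartwig, {\it The elliptic $\mathrm{GL}(n)$ dynamical
quantum group as an $\gh$-Hopf algebroid}, arXiv:0803.3815.

\bibitem[He]{he} I.~Heckenberger, {\it The Weyl groupoid of a Nichols algebra of
diagonal type}, Invent.\ Math.\ 164 (2006), 175--188.

\bibitem[J]{j} J.~C.~Jantzen, {\it Lectures on Quantum Groups}, Amer.\ Math.\
Soc., Providence, RI, 1996.

\bibitem[JL]{jl} A.~Joseph and G.~Letzter, {\it Local finiteness of the adjoint
action for quantized enveloping algebras}, J.~Algebra 153 (1992), 289--318.

\bibitem[KS]{ks} A.~Kalmykov and P.~Safronov, {\it A categorical approach to
dynamical quantum groups}, arXiv:2008.09081.

\bibitem[KN1]{kn1} E.~Koelink and Y.~van Norden, {\it Pairings and actions for
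dynamical quantum groups}, arXiv:math/0412205.

\bibitem[KN2]{kn2} E.~Koelink and Y.~van Norden, {\it The dynamical $U(n)$
quantum group}, Int.\ J.\ Math.\ Math.\ Sci.\ 2006, Art.\ ID 65279.

\bibitem[KR]{kr} E.~Koelink and H.~Rosengren, {\it Harmonic analysis on the
$\mathrm{SU}(2)$ dynamical quantum group}, Acta Appl.\ Math.\ 69 (2001),
163--220.

\bibitem[Ko]{ko} H.~Konno, {\it Elliptic quantum groups
$U_{q,p}(\widehat{\mathfrak{gl}}_N)$ and $E_{q,p}(\widehat{\mathfrak{gl}}_N)$},
arXiv:1603.04129.

\bibitem[L]{l} G.~Lusztig, {\it Introduction to Quantum Groups}, Birkh\"auser,
Boston, 1993.

\bibitem[P]{p} C.~Praagman, {\it Fundamental solutions for meromorphic linear
difference equations in the complex plane, and related problems}, J.~Reine
Angew.\ Math.\ 369 (1986), 101--109.

\bibitem[R]{r} H.~Rosengren, {\it Duality and self-duality for dynamical quantum
groups}, Algebr.\ Represent.\ Theory 7 (2004), 363--393; arXiv:math/0107225.

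\bibitem[S]{s} C.~Sabbah, {\it Syst\`emes holonomes d'\'equations aux
$q$-diff\'erences}, $D$-modules and Microlocal Geometry (Lisbon, 1990),
de Gruyter, Berlin, 1993.

\bibitem[TV]{tv} V.~Tarasov and A.~Varchenko, {\it Small elliptic quantum group
$e_{\tau,\gamma}(\mathfrak{sl}_N)$}, arXiv:math/0011145.

\bibitem[X]{x} P.~Xu, {\it Quantum groupoids}, Comm.\ Math.\ Phys.\ 216 (2001),
539--581.

\end{thebibliography}

\end{document}
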